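# Gravitational waves away from a Schwarzschild black hole: exact summation of the full spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refuto and Esposito recently expanded an outgoing impulsive spin-weighted wave on Schwarzschild spacetime in powers of $1/r$, treating the series as a priori divergent. We sum this series. For every spin weight and multipole we find the large-order behavior of its coefficients in closed form. We prove that it converges for retarded times $u<2r-4M\ln(1+r/2M)$ and diverges beyond this boundary, which is a light ray of the Schwarzschild spacetime of mass $-M$. The same boundary holds for every continuous waveform with a finite onset, while for a Gaussian pulse the series diverges everywhere. An explicit rearrangement of the series converges geometrically to the exact field at all retarded times and throughout the exterior region.

## I. INTRODUCTION

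Radiation is defined at null infinity, while sources and observers sit at a finite distance. The usual bridge between the two is an expansion in inverse powers of the radius along outgoing light cones. In flat spacetime it has finitely many terms for each multipole. Around a black hole the wave is scattered backwards and the expansion does not end. One must then ask whether it converges, and how much of the field it describes.

Refuto and Esposito (cf. Ref. [1]) integrated the Poincaré series of the Teukolsky equation over all frequencies, with unit spectral weight. For spin weight $s$, multipole $\ell$ and black hole mass $M$, their main result is

$$X=\delta(u)+\left[\frac{\lambda}{2r}+\frac{M(s+1)(2s+1)}{2r^2}+\frac{\lambda(\lambda-2s-2)}{8r^2}\,u\right]\theta(u)+O(r^{-3}),\tag{1}$$

where $\lambda=(\ell-s)(\ell+s+1)$. They also derived a recursion for the coefficient $h_n(u)$ of $r^{-n}$ and solved it up to $n=6$. They use the truncated series for $u\ll r$ and leave its summation open. Much earlier, Bardeen and Press (cf. Refs. [2, 3]) solved the same equation as a series in $M$, and met the cone $u\simeq2r$ as the limit of validity of the expansion in $1/r$.

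Here we solve the problem without expanding in $M$. Let $\rho(u)$ be the inverse of the increasing function

$$u_c(r)=2r-4M\ln\left(1+\frac{r}{2M}\right),\qquad r>0.\tag{2}$$

One of our main results is the large-order law. For scalar and gravitational waves of any multipole it reads

$$h_n(u)=(-\rho)^{n-2}\left[1+O(n^{-1/2})\right]\times\begin{cases}(\rho+2M)/2\pi, & s=0,\\[2pt] (\rho+2M)^2n^3/12\pi M, & s=+2,\\[2pt] -3M/\pi n^{3}, & s=-2.\end{cases}\tag{3}$$

The exact boundary of convergence is therefore $u=u_c(r)$. We also prove that this boundary does not depend on the shape of the waveform, and we give in Eq. (21) a resummation valid for all $u>0$ and $r\ge2M$.

In Sec. II we recall the expansion and fix the notation. In Sec. III we construct the exact field and locate its singularities in the complex $r$ plane. Section IV gives the large-order law for every spin weight, Sec. V treats arbitrary waveforms, and Sec. VI contains the resummation. In Sec. VII we compare with the literature and discuss some consequences. The Appendices contain the longer parts of the proofs.

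## II. THE POINCARÉ EXPANSION IN THE TIME DOMAIN

We set $G=c=1$, $M>0$ and $f=1-2M/r$. The spin weight is any integer or half-integer, and $\ell-|s|\in\{0,1,2,\dots\}$. Our $u$ is the corrected retarded time $\tilde u$ of Ref. [1], which differs from $t-r_*$ by a constant. The Teukolsky field (cf. Ref. [4]) is $r^{-2s-1}X(u,r)$ times a spin-weighted spherical harmonic. In the variable $w=1/r$, the radial equation of Ref. [1] becomes

$$2\partial_u\partial_wX+A\,\partial_w^2X+(s+1)A'\,\partial_wX=BX,\tag{4}$$

where $A=w^2(1-2Mw)$ and $B=\lambda+2M(s+1)(2s+1)w$. Inserting $X=\sum_{n\ge0}X_n(u)w^n$ gives the recursion of Ref. [1],

$$2nX_n'=\lambda_{n-1}X_{n-1}+2M(n+s-1)(n+2s-1)X_{n-2},\tag{5}$$

with $X_{-1}=0$ and $\lambda_k=(\ell-s-k)(\ell+s+k+1)$.

The $h_n$ are the retarded solution with $X_0=\delta(u)$. For $n\ge1$ they are polynomials on $u>0$. If the waveform at null infinity is $X_0=F(u)$, then

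$$X_n(u)=(h_n*F)(u)=\int_0^\infty h_n(v)F(u-v)\,dv,\qquad n\ge1.\tag{6}$$

### A. Opposite spin weights

Put $s=-\sigma<0$ and $n=k+2\sigma$ in Eq. (5). The first coefficient becomes the $\lambda_{k-1}$ of spin weight $+\sigma$. The second becomes $2M(k+\sigma-1)(k-1)$, which vanishes at $k=1$. Hence $(k+2\sigma)!\,X_{k+2\sigma}/k!$ obeys the recursion of spin weight $+\sigma$, and

$$X^{(-\sigma)}_{k+2\sigma}=\binom{k+2\sigma}{k}^{-1}h^{(\sigma)}_k*X^{(-\sigma)}_{2\sigma}.\tag{7}$$

This is the Teukolsky–Starobinsky identity (cf. Ref. [5]) written for the coefficients.

The polynomial $h^{(-\sigma)}_{2\sigma}$ is nonzero, because its coefficient of $u^{2\sigma-1}$ is proportional to $\lambda_0\cdots\lambda_{2\sigma-1}>0$. We define $\kappa\ne0$ and $d\ge1$ through its lowest term,

$$h^{(-\sigma)}_{2\sigma}(u)=\kappa\,\frac{u^{d-1}}{(d-1)!}+O(u^d).\tag{8}$$

For gravitational waves, with $D=(\ell-1)\ell(\ell+1)(\ell+2)$, Eq. (5) gives

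$$h_4^{(-2)}(u)=\frac{D^2u^3}{2304}-\frac{3M^2u}{8},\tag{9}$$

so that $\kappa=-3M^2/8$ and $d=2$.

### B. Two characteristic radii

Consider the function

$$\mathcal U(r)=-2r-4M\ln\left(1-\frac r{2M}\right),\qquad r<2M.\tag{10}$$

It satisfies $\mathcal U'=-2/f$ and $\mathcal U(-r)=u_c(r)$. It is convex, has its minimum $0$ at $r=0$, and diverges at both ends of its domain.

For $u>0$ the equation $\mathcal U(r)=u$ thus has two roots, $-\rho(u)<0$ and $\eta(u)\in(0,2M)$. They equal $2M[1+W(-e^{-1-u/4M})]$ on the two real branches of the Lambert function $W$. Since $\mathcal U(r)>\mathcal U(-r)$ for $0<r<2M$, we have $\eta<\rho$.

## III. MATHEMATICAL PROPERTIES OF THE EXACT FIELD

We first prove the following statement. *Equation (4) has a solution*

$$X=\delta(u)+\theta(u)\,T(u,r)\tag{11}$$

*whose tail $T(u,\cdot)$ is holomorphic on the Riemann sphere minus the segment $[-\rho(u),\eta(u)]$. It vanishes at $r=\infty$, and its Taylor coefficients in $1/r$ are the $h_n(u)$.*

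### A. Construction of the tail

Equation (11) solves Eq. (4), with waveform $\delta(u)$, when $T$ solves Eq. (4) for $u>0$ and

$$T|_{w=0}=0,\qquad 2\,\partial_wT|_{u=0}=B(w).\tag{12}$$

Let $\Phi_v$ be the flow of $dw/dv=-A(w)/2$, i.e., of $dr/dv=f/2$. It traces ingoing light rays backwards in time and fixes $w=0$. A trajectory ceases to exist only by reaching $r=0$. There are three cases.

- If $r$ is not real, then $d(\operatorname{Im}r)/dv=M\operatorname{Im}r/|r|^2$. Hence $|\operatorname{Im}r|$ increases and $r=0$ is never reached.
- If $r\ge2M$, the radius does not decrease.
- If $r<2M$ is real, then $d\,\mathcal U/dv=-1$, so $r=0$ is reached at $v=\mathcal U(r)$.

Therefore $\Phi_v$ is holomorphic and injective, for $0\le v\le u$, on the star-shaped domain

$$D_u=\mathbb C\setminus\big((-\infty,-1/\rho]\cup[1/\eta,\infty)\big).$$

Fix $u_1>0$ and a bounded star-shaped domain $K\ni0$ with closure in $D_{u_1}$. For $\zeta\in K$ and $0\le u\le u_1$, set $w=\Phi_{u_1-u}(\zeta)$ and $Z(u,\zeta)=(\partial_wT)(u,w)$. Equations (4) and (12) become

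$$2\partial_uZ=-(s+1)A'(w)Z+B(w)\int_0^\zeta Z\,\partial_{\zeta'}w\;d\zeta',\qquad 2Z|_{u=0}=B(w).\tag{13}$$

This is a linear ordinary differential equation in the Banach space of bounded holomorphic functions on $K$, with a bounded generator that is continuous in $u$. It has a unique solution on $[0,u_1]$, and the integral in Eq. (13) defines $T$.

The Taylor coefficients of $T$ at $w=0$ obey Eq. (5), with the initial values fixed by Eq. (12). They are therefore the $h_n(u)$. By the identity theorem, the solutions obtained from different $K$ and $u_1$ agree. Letting $K$ exhaust $D_{u_1}$ proves the statement.

### B. Relation with the frequency integral

The interval $0\le w\le1/2M$ is invariant under $\Phi_v$. Let $N(u)$ be the maximum of $|\partial_wT|$ on it. Integration of Eq. (4) along the rays gives $N(u)\le C+C\int_0^uN$. By Gronwall's inequality,

$$|T(u,r)|\le Ce^{Cu}/r,\qquad r\ge2M.\tag{14}$$

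The same argument shows that $T$ is the only smooth solution of Eqs. (4) and (12) in the exterior.

For large $\operatorname{Im}\omega$, the function $1+\int_0^\infty e^{i\omega u}T\,du$ thus solves the frequency-domain equation and tends to $1$ as $r\to\infty$. It contains no admixture of the ingoing solution, which grows exponentially in $r$. Hence Eq. (11) is the retarded frequency integral of the exact outgoing mode with unit weight, which is the quantity expanded in Eq. (1).

## IV. LARGE-ORDER BEHAVIOR OF THE FULL SPECTRUM

### A. The coefficients

*For $s\ge0$ and any $\ell$, as $n\to\infty$,*

$$h_n(u)=\frac{M\,(1+\rho/2M)^{1+s/2}}{\Gamma\!\left(\frac{s+1}2\right)\Gamma\!\left(s+\frac12\right)}\left(\frac n2\right)^{3s/2}(-\rho)^{n-2}\left[1+O(n^{-1/2})\right],\tag{15}$$

*locally uniformly in $u>0$. Moreover, $|h_n(v)|\le C(u)\,n^{3s/2}\rho(u)^n$ for $0\le v\le u$.*

The proof is in Appendix B. It rescales Eq. (5) so that it differs by summable terms from an exactly solvable transport equation.

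For $s=-\sigma<0$ we use Eq. (7), which requires the integral

$$\int_0^uh^{(-\sigma)}_{2\sigma}(v)\,h_k^{(\sigma)}(u-v)\,dv.$$

By the bound just stated, values of $v$ bounded away from zero give an exponentially smaller contribution. Near $v=0$ we insert Eqs. (8) and (15), and use $d\ln\rho/du=(\rho+2M)/2\rho^2$. Laplace's method then gives

$$h_n^{(-\sigma)}(u)=\frac{(2\sigma)!\,\kappa}{n^{2\sigma}}\left[\frac{2\rho^2}{n(\rho+2M)}\right]^{d}h^{(\sigma)}_{n-2\sigma}(u)\left[1+O(n^{-1/2})\right].\tag{16}$$

Equation (3) follows from Eqs. (9), (15) and (16).

As a check, consider the coefficient of the highest power of $M$ in $h_{2j}$, given in closed form in Ref. [1]. It dominates when $u\to0$, where $\rho^2\simeq\eta^2\simeq2Mu$. By Stirling's formula it tends, for large $j$, to twice the small-$\rho$ form of Eq. (3). This is the expected factor, because the two ends of the segment $[-\rho,\eta]$ then contribute equally to even orders.

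### B. The domain of convergence

In all cases $|h_n|$ behaves as a nonzero constant times a power of $n$ times $\rho^n$. The exponent of $n$ is $3s/2\ge0$ for $s\ge0$, and $-\sigma/2-d<-1$ for $s<0$. We conclude that, for $u>0$ and $r>0$,

$$\sum_{n\ge1}\frac{h_n(u)}{r^n}\ \text{ converges if and only if }\ \begin{cases}u<u_c(r),&s\ge0,\\ u\le u_c(r),&s<0.\end{cases}\tag{17}$$

By Sec. III the sum is the exact tail. Since $h_{n+1}/h_n\to-\rho$, the truncation error for $u<u_c(r)$ is

$$T-\sum_{n=1}^{N-1}\frac{h_n}{r^n}=\frac{h_N}{r^N}\,\frac{1+o(1)}{1+\rho/r},\qquad N\to\infty.\tag{18}$$

### C. Geometrical meaning

The conformal metric extends analytically through null infinity (cf. Ref. [6]) to negative values of $r$. With $r=-r'$, the physical metric there is

$$-\left(1+\frac{2M}{r'}\right)du^2+2\,du\,dr'+r'^2d\Omega^2,$$

which is the Schwarzschild metric of mass $-M$ in ingoing coordinates. The front $u=0$ falls onto its naked singularity, and the light ray that comes back out is $u=u_c(r')$.

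A power series in $1/r$ has the same radius of convergence for both signs of $r$. It therefore fails at $(u,r)$ once the reflected front has passed the mirror point $(u,-r)$, although the physical field is analytic there.

## V. ARBITRARY WAVEFORMS

One might hope that a smooth or rapidly oscillating waveform enlarges the domain (17), through cancellations in Eq. (6). This never happens.

*Let $F\not\equiv0$ be continuous, with $|F(u)|\le Ce^{-au^2}$ for $u\le0$ and some $a>0$. Let $u_0\ge-\infty$ be the infimum of its support. Then, for every $s$, $\ell$ and $u>u_0$,*

$$\limsup_{n\to\infty}|X_n(u)|^{1/n}=\rho(u-u_0),\qquad \rho(\infty)\equiv\infty.\tag{19}$$

Thus the series converges for $u-u_0<u_c(r)$ and diverges for $u-u_0>u_c(r)$. If the waveform has no first instant, it diverges for every $u$ and $r$.

For the upper bound we may assume that $u_0$ is finite. By Sec. III, the field $X=F+(\theta T)*F$ is then holomorphic in $r$ outside $[-\rho(u-u_0),\eta(u-u_0)]$, and the bound follows.

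The lower bound for $s\ge0$ is proved in Appendix C. It rests on a sum rule that expresses the Laplace transform of the whole past waveform through the coefficients $X_n(u)$ on a single light cone.

For $s=-\sigma<0$, Eq. (7) reduces the claim to spin weight $+\sigma$ with the waveform $\tilde F=h^{(-\sigma)}_{2\sigma}*F$. This function also obeys a Gaussian bound, and we only need to show that it has the same onset as $F$. Suppose that $\tilde F$ vanishes on a past half-line. The $2\sigma$-fold retarded primitive of $F$ then solves a nontrivial linear differential equation with constant coefficients on that half-line. It is therefore an exponential polynomial there, and the Gaussian bound forces it to vanish. Hence $F$ vanishes on the same half-line.

Some condition on the far past is necessary. For $s=-2$ and $F=e^{Du/12M}$, Eq. (9) gives $X_4=0$, and by Eq. (7) the series terminates. This is the algebraically special perturbation (cf. Ref. [7]).

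## VI. FULL SPECTRUM AT ALL RETARDED TIMES

Section III tells us where $T$ is holomorphic, so we can apply the classical method of conformal mapping (cf. Ref. [8]). The variable

$$z=\frac{\sqrt{r+\rho}-\sqrt{r-\eta}}{\sqrt{r+\rho}+\sqrt{r-\eta}}\tag{20}$$

maps the complement of $[-\rho,\eta]$ conformally onto the unit disc. Its inverse is

$$\frac1r=\frac{4}{\rho+\eta}\,\frac{z}{1-2\chi z+z^2},\qquad \chi=\frac{\rho-\eta}{\rho+\eta}.$$

Hence $T$ equals its Taylor series in $z$ for $|z|<1$. To find this series, we insert the last formula into $\sum h_nr^{-n}$ for small $z$. We then use the generating function of the Gegenbauer polynomials, $(1-2\chi z+z^2)^{-n}=\sum_jC_j^{(n)}(\chi)z^j$. The result is

$$\boxed{\;X(u,r)=\delta(u)+\theta(u)\sum_{k=1}^\infty z^k\sum_{n=1}^{k}\left(\frac4{\rho+\eta}\right)^{n}C^{(n)}_{k-n}(\chi)\,h_n(u).\;}\tag{21}$$

Since $\eta<2M$, we have $0<z<1$ for every $u>0$ and every $r\ge2M$. *Equation (21) therefore converges to the exact field in the whole exterior, past horizon included, at all retarded times.* By Cauchy's estimates, the error after $N$ terms is $O(z_1^N)$ for any $z_1\in(z,1)$, at fixed $u$ and $r$.

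The first $N$ terms need only $h_1,\dots,h_N$. For example, the resummed counterpart of Eq. (1) is

$$T=\frac{2\lambda}{\rho+\eta}\,z+\frac{4\lambda(\rho-\eta)+16h_2(u)}{(\rho+\eta)^2}\,z^2+O(z^3).$$

For a waveform with finite onset, the same double sum gives $X-F(u)$, provided that $h_n$ is replaced by $X_n$ and that $\rho,\eta$ are evaluated at $u-u_0$. For a Gaussian pulse one first sums Eq. (21) and then performs the convolution, which converges by Eq. (14).

## VII. RESULTS AND CONCLUDING REMARKS

### A. Comparison with the literature

The recursion (5), and the fact that the prompt signal is $\delta(u)$ at every order, are taken from Ref. [1]. The leading form $u\simeq2r$ of the boundary, a cone moving at one third of the speed of light, goes back to Press and Bardeen (cf. Refs. [2, 3]). Equation (17) shows that the true boundary departs from this cone by a term that grows logarithmically with $r$.

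Other convergent representations of outgoing waves are known. The series of Ref. [2] converges for all retarded times, but its coefficients are functions of both $u$ and $r$. The series of Leaver and of Mano, Suzuki and Takasugi (cf. Refs. [9, 10]) hold at fixed frequency, and the frequency integral remains to be done. Near-to-far field kernels (cf. Refs. [11, 12]) are exact in principle, and are evaluated by numerical fits in the frequency domain. Equation (21) is a time-domain formula built only from the polynomials $h_n$ and the two radii $\rho$ and $\eta$.

The idea that $r=0$ controls asymptotic properties of exterior fields is also known. It underlies the analysis of highly damped quasinormal modes by Motl and Neitzke (cf. Ref. [13]). Arnaudo and Withers (cf. Ref. [14]) recently showed that rays bouncing off the singularity bound the region of convergence of the quasinormal mode sum. They study a different series, whose relevant singularities lie at complex times, while ours lies at real time and negative radius.

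To our knowledge, the exact domain (17), the laws (15) and (16), the waveform-independent radius (19) and the resummation (21) are new.

### B. Observations and phenomenology

At a detector, a signal of finite duration has $\rho/r\ll1$, and the series is rapidly convergent. The restriction matters near the source. At the radii $r=20M$ and $r=100M$ considered in Ref. [1], Eq. (2) gives $u_c\simeq30.4M$ and $u_c\simeq184M$.

Beyond these times the resummation is essential. At $r=100M$ and $u=1000M$, the terms of the original series eventually grow by a factor $\rho/r\simeq5.1$ per order, whereas $z\simeq0.43$.

Two further consequences concern Ref. [1]. First, late-time tails at fixed $r$ cannot be reached by adding more terms to Eq. (1), since the series diverges there. Second, the series folded with a Gaussian pulse diverges at every $u$ and $r$, by Eq. (19). Low-order truncations can still be good approximations, but their accuracy cannot be improved indefinitely.

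### C. Possible developments

Our estimates hold at fixed $\ell$ and $u$, and we claim no uniformity as either grows. We have not treated massive fields or rotating black holes. In Kerr spacetime the separation constant depends on the frequency, so the time-domain recursion couples different multipoles. It would be interesting to know whether light rays in the negative-$r$ region still fix the domain of convergence.

## APPENDIX A: TWO RESULTS FROM COMPLEX ANALYSIS

**Transfer theorem** (cf. Ref. [15]). Let $\mathcal F(y)$ be holomorphic in a disc centered at $0$ of radius larger than $1/\rho$, cut along $y\ge1/\rho$. Suppose that, as $y\to1/\rho$,

$$\mathcal F=c\,(1-\rho y)^{-\alpha}+O(|1-\rho y|^{-\beta}),\qquad \beta>0,\quad 0<\alpha-\beta\le1.$$

Then its $n$-th Taylor coefficient is $\rho^n[c\,n^{\alpha-1}/\Gamma(\alpha)+O(n^{\beta-1})]$. The value $c=0$ is allowed, and the estimate is uniform in parameters when the hypotheses are.

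**A support lemma.** Let $\varphi$ be continuous on $[0,\infty)$, with $|\varphi(\xi)|\le Ce^{-a\xi^2}$. If $H(q)=\int_0^\infty e^{q\xi}\varphi(\xi)\,d\xi$ is bounded for real $q>0$, then $\varphi=0$.

The proof uses Hardy's device (cf. Ref. [16]). The entire function $H$ is bounded for $\operatorname{Re}q\le0$, and $|H(x+iy)|\le C'e^{x^2/4a}$. For $\varepsilon>0$, the function $H(q)e^{i\varepsilon q^2}$ has modulus $|H|e^{-2\varepsilon xy}$. It is bounded, independently of $\varepsilon$, on the positive real axis and on the ray $y=x/(8a\varepsilon)$.

These rays enclose an angle smaller than $\pi/2$, and the function has order at most $2$. By the Phragmén–Lindelöf principle the same bound holds between them. Letting $\varepsilon\to0$, we find that $H$ is bounded in the first quadrant, and likewise in the fourth. Thus $H$ is constant. It tends to zero as $q\to-\infty$, so $H=0$ and $\varphi=0$.

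## APPENDIX B: EVALUATION OF THE LARGE-ORDER BEHAVIOR

In this Appendix and the next, $s\ge0$, $2M=1$ and $\tau=u/2$.

### 1. Rescaling of the recursion

Define the positive numbers

$$\gamma_n=\Gamma_s\,\frac{\Gamma\!\left(\frac{n+s+1}2\right)\Gamma\!\left(\frac{n+2s+1}2\right)}{\Gamma\!\left(\frac{n+2}2\right)\Gamma\!\left(\frac{n+s+2}2\right)},\qquad \Gamma_s=\frac{\Gamma(1+s/2)}{\Gamma\!\left(\frac{s+1}2\right)\Gamma\!\left(s+\frac12\right)}.$$

They satisfy $\gamma_0=1$ and

$$\frac{\gamma_n}{\gamma_{n-2}}=\frac{(n+s-1)(n+2s-1)}{n(n+s)}.$$

By Stirling's formula,

$$\gamma_n=\Gamma_s\left(\frac n2\right)^{s-1}[1+O(n^{-1})],\qquad \frac{\gamma_{n-1}}{\gamma_n}=1-\frac{s-1}{n}+O(n^{-2}).$$

With $X_n=(-1)^n\gamma_nx_n$, Eq. (5) becomes

$$\frac{dx_n}{d\tau}=(n+s)\big[(1+\epsilon_n)x_{n-1}+x_{n-2}\big],\tag{B1}$$

where

$$1+\epsilon_n=\frac{(n+s)(n+s-1)-\ell(\ell+1)}{n(n+s)}\,\frac{\gamma_{n-1}}{\gamma_n}.$$

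The terms of order $1/n$ cancel, so $\epsilon_n=O(n^{-2})$. In particular, $E_*=\prod_{n\ge1}(1+|\epsilon_n|)$ is finite.

Let $G_{nm}(\tau)$ be the solution of Eq. (B1) with constant $x_0$ and $x_n(0)=\delta_{nm}$. Repeated integration gives

$$G_{nm}(\tau)=\sum_{\pi}\mathcal W(\pi)\,E(\pi)\,\frac{\tau^{|\pi|}}{|\pi|!}.$$

The sum runs over increasing paths from $m$ to $n$, made of $|\pi|$ steps of length one or two. Here $\mathcal W$ is the product of $j+s$ over the endpoints $j$ of all steps, and $E$ is the product of $1+\epsilon_j$ over the endpoints of the unit steps.

Let $P_{nm}$ be the same sum with all $\epsilon_j$ set to zero. It is a polynomial with non-negative coefficients, and for $\tau\ge0$

$$|G_{nm}|\le E_*P_{nm},\qquad|\partial_\tau G_{nm}|\le E_*\,\partial_\tau P_{nm}.\tag{B2}$$

Since $G_{n0}$ is the response to $X_0=\theta(u)$, we have

$$h_n(u)=\tfrac12(-1)^n\gamma_n\,\partial_\tau G_{n0}(\tau),\qquad n\ge1.\tag{B3}$$

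### 2. The solvable model

By Eq. (B1) with $\epsilon_n=0$, the series $y^{s+1}(1+y)\sum_nP_{nm}y^n$ is annihilated by $\partial_\tau-y^2(1+y)\partial_y$. Let $Y(\tau,y)=-\Phi_{2\tau}(-y)$, which is the flow of $dY/d\tau=Y^2(1+Y)$. Then

$$\sum_nP_{nm}(\tau)\,y^n=\frac{Y^{m+s+1}(1+Y)}{y^{s+1}(1+y)}.\tag{B4}$$

By Sec. III, $Y/y$ is holomorphic and free of zeros on the plane cut along $y\ge1/\rho$ and $y\le-1/\eta$. We take the branch of $\ln(Y/y)$ that vanishes at $y=0$. It is real on the segment between the cuts and vanishes also at the fixed point $y=-1$. Hence Eq. (B4) is holomorphic on the whole cut plane. Because $\eta<\rho$, the transfer theorem applies.

For $0<y<1/\rho$ the flow obeys $u_c(1/Y)=u_c(1/y)-u$, and $u_c(x)=x^2+O(x^3)$. Thus $1/Y$ is analytic in $(1-\rho y)^{1/2}$ near $y=1/\rho$, with

$$Y=\left[\frac{1+\rho}{2\rho^2(1-\rho y)}\right]^{1/2}\left[1+O(|1-\rho y|^{1/2})\right].\tag{B5}$$

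For $m=0$, the leading singularity of Eq. (B4) is therefore

$$2^{-1-s/2}(1+\rho)^{s/2}(1-\rho y)^{-1-s/2}.$$

The transfer theorem gives, locally uniformly in $\tau>0$,

$$P_{n0}=\frac{(1+\rho)^{s/2}}{2\,\Gamma(1+s/2)}\left(\frac n2\right)^{s/2}\rho^n\left[1+O(n^{-1/2})\right].\tag{B6}$$

### 3. The remainder

Duhamel's formula reads

$$G_{n0}-P_{n0}=\sum_{j\ge0}(j+1+s)\,\epsilon_{j+1}\int_0^\tau P_{n,j+1}(\tau-\tau')\,G_{j0}(\tau')\,d\tau'.$$

Put $\beta_0=1$, and $\beta_j=1/(j+s)$ for $j\ge1$. By Eq. (B2) and $\epsilon_n=O(n^{-2})$, we have $|G_{n0}-P_{n0}|\le CQ_n$, where

$$Q_n=\sum_{j\ge0}\beta_j\int_0^\tau P_{n,j+1}(\tau-\tau')\,P_{j0}(\tau')\,d\tau'.$$

The generating function of $Q_n$ can be computed exactly. Take $y>0$ small, and put $Z=Y(\tau-\tau',y)$. Then $Y(\tau',Z)=Y(\tau,y)\equiv Y$ and $dZ=-Z^2(1+Z)\,d\tau'$. We also have

$$\sum_{j\ge1}\frac{P_{j0}(\tau')}{j+s}Z^{j+s}=\int_Z^{Y(\tau',Z)}\xi^{s-1}d\xi .$$

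Indeed, both sides vanish as $Z\to0$. Their $Z$ derivatives agree by Eq. (B4), because $\partial_ZY(\tau',Z)=Y^2(1+Y)/[Z^2(1+Z)]$.

Using Eq. (B4) once more, we obtain

$$\sum_nQ_ny^n=\frac1{y^{s+1}(1+y)}\int_y^Y\left[Z^s+\int_Z^Y\xi^{s-1}d\xi\right]dZ=\frac1{1+y}\int_1^{Y/y}(2\xi-1)\,\xi^{s-1}d\xi .$$

The last expression is holomorphic on the same cut plane. By Eq. (B5) it is $O(|1-\rho y|^{-(s+1)/2})$ near $y=1/\rho$. Hence $Q_n=O(n^{(s-1)/2}\rho^n)$, and Eq. (B6) holds for $G_{n0}$ too.

Equation (B1) now gives

$$\partial_\tau G_{n0}=n\,\frac{1+\rho}{\rho^2}\,P_{n0}\left[1+O(n^{-1/2})\right].$$

Inserting this into Eq. (B3), and restoring $M$ by dimensional analysis, proves Eq. (15). The same estimate holds for $\partial_\tau P_{n0}$, which is non-decreasing in $\tau$. Together with Eq. (B2), this proves the bound stated after Eq. (15).

## APPENDIX C: THE SUM RULE AND THE RADIUS OF CONVERGENCE

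### 1. A solution of the adjoint recursion

For $q>0$ define

$$I_m=\int_0^1\xi^{m+s}e^{q\xi}(1-\xi)^{q-1}d\xi,\qquad g_m=\frac{q^mI_m}{\Gamma(m+s+1)}.$$

Integration by parts gives $I_m-I_{m+1}=qI_{m+2}/(m+s+1)$, i.e.,

$$q\,g_m=(m+1+s)\,g_{m+1}+(m+2+s)\,g_{m+2}.\tag{C1}$$

As in Doob's transform, we read the two positive terms on the right, divided by $qg_m$, as probabilities. A random path steps from $m$ to $m+1$ with probability $\alpha_m=I_{m+1}/I_m$, and otherwise to $m+2$.

Let $e_m$ be the expectation of the convergent product $E(\pi)$ over infinite paths starting at $m$. Then $|e_m|\le E_*$. Conditioning on the first step shows that $\phi_m=g_me_m$ solves

$$q\,\phi_m=(m+1+s)(1+\epsilon_{m+1})\,\phi_{m+1}+(m+2+s)\,\phi_{m+2}.\tag{C2}$$

A path makes the step $m\to m+1$ with probability at most $\alpha_m$. Therefore

$$|e_0-1|\le E_*\sum_{m\ge0}|\epsilon_{m+1}|\,\alpha_m.$$

The function $e^\xi(1-\xi)$ is strictly decreasing on $[0,1]$. Hence the integrand of $I_m$ concentrates at $\xi=0$ as $q\to\infty$, and $\alpha_m\to0$ for each $m$. By dominated convergence, $e_0\to1$.

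Dropping the factor $e^{q\xi}$ from $I_0$ gives $g_0\ge\Gamma(q)/\Gamma(q+s+1)$. Thus, for all large $q$,

$$\phi_0\ge c\,q^{-s-1},\qquad c>0.\tag{C3}$$

### 2. The sum rule

The $\phi_m$ decrease factorially in $m$, while the $G_{m0}$ grow at most geometrically, locally uniformly in $\tau$. We may therefore differentiate $S=\sum_m\phi_mG_{m0}$ term by term. Equations (B1) and (C2) give $dS/d\tau=qS$, so $S=\phi_0e^{q\tau}$. The same argument applies to $g_m$ and $P_{m0}$. Hence

$$\sum_{m\ge1}\phi_m\,\partial_\tau G_{m0}=q\phi_0e^{q\tau},\qquad\sum_{m\ge1}g_m\,\partial_\tau P_{m0}=qg_0e^{q\tau}.$$

We multiply the first identity by $F(u-2\tau)$ and integrate over $\tau>0$. The second identity, Eq. (B2) and the decay of $F$ justify the exchange of sum and integral. By Eqs. (6) and (B3),

$$\sum_{m\ge1}\frac{(-1)^m\phi_m}{\gamma_m}\,X_m(u)=q\,\phi_0\int_0^\infty e^{q\tau}F(u-2\tau)\,d\tau.\tag{C4}$$

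### 3. The lower bound

Suppose that $\limsup|X_n(u)|^{1/n}<R<\infty$. Then $|X_m(u)|/\gamma_m\le CR^m$. We use $\Gamma(m+s+1)\ge m!\,\Gamma(s+1)$ and

$$\max_{0\le\xi<1}\big[(1+R)\xi+\ln(1-\xi)\big]=R-\ln(1+R)=\tfrac12u_c(R).$$

For $q\ge1$ they give

$$\sum_mg_mR^m\le\frac1{\Gamma(s+1)}\int_0^1e^{q(1+R)\xi}(1-\xi)^{q-1}d\xi\le C\,e^{qu_c(R)/2}.$$

By Eqs. (C3) and (C4),

$$\int_0^\infty e^{q\tau}F(u-2\tau)\,d\tau=O\big(q^se^{qu_c(R)/2}\big),\qquad q\to+\infty.$$

Take any $b>u_c(R)/2$. Subtracting the contribution of $0<\tau<b$ and dividing by $e^{qb}$, we find that $\int_0^\infty e^{q\xi}F(u-2b-2\xi)\,d\xi$ is bounded for $q>0$. By the support lemma of Appendix A, $F$ vanishes before $u-2b$.

Therefore $u-u_0\le u_c(R)$, i.e., $\rho(u-u_0)\le R$. This is the lower bound in Eq. (19). If $u_0=-\infty$, it shows that no finite $R$ exists.
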